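\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\newtheorem*{algorithm}{Algorithm}

\newcommand{\Ep}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Many Moment Inequalities: A Short Proof]{A Short Proof of Bootstrap Validity for Testing Many Moment Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Chernozhukov, Chetverikov, and Kato on bootstrap tests of $p$ moment inequalities. The theorem says that the multiplier and empirical bootstraps calibrate the largest of $p$ Studentized means with a size error that is polynomially small in the sample size $n$, for arbitrary correlations and for $p$ as large as $\exp(n^c)$. We put the threshold inside the maximum as an extra coordinate and compare only \emph{expected} maxima. Gaussian anti-concentration then follows from one integration by parts, and a single scalar Taylor expansion handles the statistic and both bootstraps. No result from high-dimensional Gaussian approximation or empirical process theory is assumed. The proof needs only part of the original moment condition, and it extends to the two-step and hybrid tests.
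\end{abstract}
\maketitle

\section{Introduction}

Partially identified models, such as entry games, often imply more moment inequalities than there are observations. Chernozhukov, Chetverikov, and Kato \cite{CCK19}, henceforth CCK, showed that the bootstrap can test all of these inequalities at once. The purpose of this paper is to prove their theorem from first principles in a few pages.

To state the problem, consider an i.i.d.\ sample $X_1,\dots,X_n$ in $\R^p$ whose coordinates have means $\mu_j$ and variances $\sigma_j^2\in(0,\infty)$. The hypothesis to be tested is
\[
H_0:\ \mu_j\le 0\quad\text{for all } j=1,\dots,p.
\]
The test rejects when the largest $t$-statistic exceeds a quantile computed by the multiplier bootstrap (MB) or the empirical bootstrap (EB). The main result on this test is Theorem 4.3 of CCK, on which their multi-step bootstrap procedures rest. It bounds the error in size by $Cn^{-c}$.

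The original proof imports a high-dimensional central limit theorem and two separate bootstrap theorems from \cite{CCK17}, an anti-concentration inequality and a maximal inequality from \cite{CCK15}, and a Fuk--Nagaev inequality in Banach spaces from \cite{EL08}. Most of the work lies in these results. We use none of them.

Our starting point is that the distribution function of a random variable $V$ is the right derivative of $t\mapsto\Ep[t\vee V]$. If $V$ is a maximum of $p$ coordinates, then $t\vee V$ is again a maximum, now of $p+1$ coordinates. It is therefore enough to compare expected maxima, which we do through the function
\begin{equation}\label{eq:F}
F(x)=\frac1\lambda\log\Big(e^{\lambda t}+\sum_{j=1}^pe^{\lambda x_j}\Big),\qquad\lambda>0.
\end{equation}
This is the surplus in a logit model with an outside option of utility $t$. An increment of $F$ is the cumulant generating function of a \emph{scalar} random variable, so Lindeberg's method requires only calculus in one variable. The outside option also yields anti-concentration: Gaussian integration by parts, applied to the choice probabilities, bounds the density of a Gaussian maximum in a few lines.

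We obtain Theorem 4.3 of CCK in full, under a weaker condition. We then deduce their Theorems 4.4 and 4.5 on two-step and hybrid tests. Their self-normalized and three-step tests are not treated here.

The literature on Gaussian and bootstrap approximation of maxima has grown quickly since \cite{CCK13}. Much of it concerns rates; see \cite{DZ20,CCKK22}, the recent papers \cite{GZ26,LM26,CCKK26}, and, for self-normalized sums, \cite{SZ26}. The shortest earlier route that we know under a fourth moment condition is the one in the appendix of Koike \cite{K21}, which builds on Deng and Zhang \cite{DZ20}. It composes a smoothed indicator with the soft maximum and uses bounds on the partial derivatives of the composition up to order four. It then passes by Lindeberg's method to an auxiliary sum with beta multipliers, and from that sum to the Gaussian law by a Stein kernel. Nazarov's inequality, which has its own proof \cite{CCK17N}, is taken as given, and Studentization remains to be added. Our comparison needs no smoothed indicator, derivative tensors, auxiliary sum, or Stein kernel, and the proof below includes both anti-concentration and Studentization.

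Several ingredients are borrowed. Comparing expected maxima through the soft maximum, by Lindeberg's method or by Gaussian interpolation, is an idea of Chatterjee \cite{C05a,C05b}. The stability of the soft-maximum weights under small shifts is used in \cite{CCK13}, and remainders are bounded by the fourth moment of the largest coordinate in \cite{DZ20,K21}. Integration by parts for these weights is standard in spin glass theory \cite[Section 8]{P14}; Gaussian estimates for soft-maximum and logistic weights also appear in \cite{GZ26,CCKK26}. Up to constants, the statement of Lemma \ref{lem:density} is the equal-variance case of \cite[Theorem 3]{CCK15}. Lemma \ref{lem:compare}(i) is a form of Nemirovski's inequality \cite{DGVW10}, and Lemma \ref{lem:diff} is the classical argument behind Landau's inequality for derivatives. The passage from distributions to critical values and the treatment of inequality selection follow the plan of CCK. What appears to be new is the use of the extra coordinate both to prove anti-concentration and to reduce the theorem to one comparison of expected maxima.

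Section \ref{sec:stat} defines the test statistic. Section \ref{sec:crit} describes the critical values and states the theorems. The Appendix contains all the proofs.

\subsection{Notation and convention}
We take $n,p\ge2$ and put $L=\log(pn)$, so that $L>1$. The symbol $\En$ denotes the average over $i=1,\dots,n$, and $\Pr^*$ denotes probability given the data. For a vector or matrix, $\|\cdot\|$ is the largest absolute entry. For a vector, $\max x=\max_jx_j$. The standard normal distribution function is $\Phi$. The $\gamma$-quantile of a distribution function $G$ is $\inf\{t:G(t)\ge\gamma\}$.

\section{Test statistic}\label{sec:stat}

Let $\hat\mu_j=\En[X_{ij}]$ and $\hat\sigma_j^2=\En[(X_{ij}-\hat\mu_j)^2]$. The statistic is
\[
T=\max_{1\le j\le p}T_j,\qquad T_j=\sqrt n\,\hat\mu_j/\hat\sigma_j.
\]
If some $\hat\sigma_j$ vanishes, the statistics and tests may be defined in any way, since the proofs count this event as part of the error. With $Z_{ij}=(X_{ij}-\mu_j)/\sigma_j$ and $Z_i=(Z_{i1},\dots,Z_{ip})^T$, put
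\[
M_{n,k}=\max_j\big(\Ep|Z_{1j}|^k\big)^{1/k},\qquad
B_n=\big(\Ep\|Z_1\|^4\big)^{1/4}\ge1.
\]
Our error bounds are expressed through
\[
\delta_n=\Big(\frac{B_n^4\log^7(pn)}{n}\Big)^{1/13}.
\]

\section{Critical values}\label{sec:crit}

Fix a nominal level $\alpha\in(0,1/2)$.

\subsection{One-step method}
The one-step critical values treat every inequality as binding.

\begin{algorithm}[Multiplier and empirical bootstraps]\
\begin{enumerate}
\item[1.] For MB, draw i.i.d.\ $N(0,1)$ multipliers $\epsilon_1,\dots,\epsilon_n$ independently of the data. For EB, draw $X_1^*,\dots,X_n^*$ from the data with replacement.
\item[2.] Form, respectively,
\[
W^{MB}=\max_j\frac{\sqrt n\,\En[\epsilon_i(X_{ij}-\hat\mu_j)]}{\hat\sigma_j},\qquad
W^{EB}=\max_j\frac{\sqrt n\,\En[X_{ij}^*-\hat\mu_j]}{\hat\sigma_j}.
\]
\item[3.] For $B\in\{MB,EB\}$, let $c^B(\alpha)$ be the $(1-\alpha)$-quantile of $W^B$ under $\Pr^*$.
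\end{enumerate}
\end{algorithm}

\begin{theorem}[Validity of the one-step tests]\label{thm:one}
There is a universal constant $K$ such that, for $B\in\{MB,EB\}$ and under $H_0$,
\[
\Pr(T>c^B(\alpha))\le\alpha+K\delta_n.
\]
When $\mu_1=\dots=\mu_p=0$, we also have
\[
|\Pr(T>c^B(\alpha))-\alpha|\le K\delta_n.
\]
\end{theorem}

\begin{remark}[Recovering the theorem of CCK]\label{rem:cck}
Theorem 4.3 of CCK assumes that, for some $0<c_1<1/2$ and $C_1>0$,
\begin{equation}\label{eq:cck}
(M_{n,3}^3\vee M_{n,4}^2\vee B_n)^2\log^{7/2}(pn)\le C_1n^{1/2-c_1}.
\end{equation}
It asserts the two bounds above with error $Cn^{-c}$, where $c,C>0$ depend only on $c_1,C_1$. Condition \eqref{eq:cck} gives $\delta_n\le C_1^{2/13}n^{-2c_1/13}$. Hence that theorem holds with $c=2c_1/13$ and $C=KC_1^{2/13}$, uniformly over the distributions satisfying \eqref{eq:cck}. The terms $M_{n,3}^3$ and $M_{n,4}^2$ can be dropped from the condition.
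\end{remark}

\begin{remark}[On the exponents]
The density of the Gaussian maximum is at most of order $\sqrt L$, and \eqref{eq:F} differs from the maximum by at most $L/\lambda$. We thus need $\lambda\gg L^{3/2}$. The cubic Taylor term is at most of order $\lambda^2B_n^2/\sqrt n$, and it too must be small relative to $1/\sqrt L$. This explains the power $7/2$ in \eqref{eq:cck}. The exponent $1/13$ is chosen for convenience, and the approximation theorems cited in the Introduction have better rates.
\end{remark}

\subsection{Two-step and hybrid methods}
These methods first discard the inequalities that are clearly slack. For $J\subset\{1,\dots,p\}$, define $c_J^B(\alpha)$ like $c^B(\alpha)$, but with the maximum taken over $j\in J$, and put $c_\emptyset^B(\alpha)=0$. Given $0<\beta<\alpha/2$, let
\[
\hat J=\{j:T_j>-2\hat c\},\qquad c^{B,2S}(\alpha)=c^B_{\hat J}(\alpha-2\beta).
\]
The two-step method uses $\hat c=c^B(\beta)$. For the hybrid method we allow any constant $\hat c\ge z:=\Phi^{-1}(1-\beta/p)$; the choice of CCK is $z/\sqrt{1-z^2/n}$.

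\begin{theorem}[Validity of the two-step and hybrid tests]\label{thm:two}
There is a universal constant $K'$ such that, for either method, for $B\in\{MB,EB\}$, and under $H_0$,
\[
\Pr(T>c^{B,2S}(\alpha))\le\alpha+K'\delta_n.
\]
When $\mu_1=\dots=\mu_p=0$, this probability is at least $\alpha-2\beta-K'\delta_n$.
\end{theorem}

\begin{remark}[Comparison with CCK]
By Comment \ref{rem:cck}, this contains Theorems 4.4 and 4.5 of CCK. Their assumption $\log(1/\beta)\le C_1\log n$ is not needed, and the term $3\beta$ in their lower bound becomes $2\beta$.
\end{remark}

\appendix

\section{Proofs}

From here on, $C$ is a universal constant that may differ between occurrences.

\subsection{Technical tools}
Given $t\in\R$ and $\lambda>0$, the function $F$ in \eqref{eq:F} satisfies
\begin{equation}\label{eq:soft}
0\le F(x)-(t\vee\max x)\le\lambda^{-1}\log(p+1).
\end{equation}
The corresponding choice probabilities are
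\[
\pi_0(x)=e^{\lambda(t-F(x))},\qquad\pi_j(x)=e^{\lambda(x_j-F(x))},\quad j=1,\dots,p.
\]
These $p+1$ numbers add up to one. Sums over $j$ and $k$ below run from $1$ to $p$.

\begin{lemma}[Anti-concentration]\label{lem:density}
Let $Y\sim N(0,\Sigma)$ with $\Sigma_{jj}=1$ for all $j$. Then $\Psi(t)=\Pr(\max Y\le t)$ is Lipschitz with constant $a=\Ep[0\vee\max Y]$.
\end{lemma}

\begin{proof}
We apply Gaussian integration by parts, $\Ep[Y_jg(Y)]=\sum_k\Sigma_{jk}\Ep[\partial_kg(Y)]$, to $g=\pi_j$, whose derivatives $\partial_k\pi_j=\lambda\pi_j(1\{j=k\}-\pi_k)$ are bounded. Since $\Sigma_{jk}\le1=\Sigma_{jj}$, we get, with the weights evaluated at $Y$,
\[
\Ep[Y_j\pi_j]=\lambda\Ep\Big[\pi_j\Big(1-\sum_k\Sigma_{jk}\pi_k\Big)\Big]\ge\lambda\Ep[\pi_j\pi_0].
\]
Summing over $j$ gives
\[
0\le\frac{d}{dt}\Ep[\pi_0]=\lambda\Ep[\pi_0(1-\pi_0)]\le\Ep\Big[\sum_j\pi_jY_j\Big]\le a.
\]
So $t\mapsto\Ep[\pi_0]$ is $a$-Lipschitz for every $\lambda$. For each $t$ we have $\Pr(\max Y=t)\le\sum_j\Pr(Y_j=t)=0$. Hence $\Ep[\pi_0]\to\Psi(t)$ as $\lambda\to\infty$, by bounded convergence.
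\end{proof}

For a random vector $\xi$, write $S^\xi=n^{-1/2}\sum_{i=1}^n\xi_i$, where the $\xi_i$ are independent copies of $\xi$.

\begin{lemma}[Expected maxima]\label{lem:compare}
Let $\xi,\eta$ be centered random vectors in $\R^p$.

(i) We have $\Ep\|S^\xi\|\le\big(2\log(2p+1)\,\Ep\|\xi\|^2\big)^{1/2}$.

(ii) Suppose that $\|\Ep[\xi\xi^T]-\Ep[\eta\eta^T]\|\le\Delta$, and that $\max_j\Ep|\zeta_j|^3\le m_3$ and $\Ep\|\zeta\|^4\le m_4$ for $\zeta\in\{\xi,\eta\}$. Then, for all $t\in\R$ and $\lambda>0$,
\[
\big|\Ep[t\vee\max S^\xi]-\Ep[t\vee\max S^\eta]\big|
\le\frac{\log(p+1)}\lambda+\lambda\Delta+\frac{20\lambda^2m_3}{\sqrt n}+\frac{2\lambda^3m_4}n.
\]
\end{lemma}

\begin{proof}
Fix $x,h\in\R^p$. Let $U$ be a scalar variable equal to $\lambda h_j$ with probability $\pi_j(x)$ and to $0$ with probability $\pi_0(x)$. Write $\langle\cdot\rangle$ for expectation over $U$, and note that $|U|\le u:=\lambda\|h\|$. Then
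\[
F(x+h)-F(x)=\kappa(1)/\lambda,\qquad\text{where }\kappa(v)=\log\langle e^{vU}\rangle.
\]
The derivatives $\kappa'(v),\kappa''(v),\kappa'''(v)$ are the mean, variance, and third central moment of $U$ after its law is reweighted by $e^{vU-\kappa(v)}$. In particular $0\le\kappa''\le u^2$, so
\begin{equation}\label{eq:first}
0\le\kappa(1)-\langle U\rangle\le u^2/2.
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\big|\kappa(1)-\langle U\rangle-\tfrac12\kappa''(0)\big|\le10\langle|U|^3\rangle+u^4.
\end{equation}
Indeed, if $u\ge1$, the left side is at most $u^2/2\le u^4$. If $u<1$, the reweighting factor is at most $e^2$ for $v\in[0,1]$. Then $|\kappa'''(v)|\le8e^2\langle|U|^3\rangle\le60\langle|U|^3\rangle$, and Taylor's formula gives \eqref{eq:second}.

Now take $h=\xi/\sqrt n$ and average over $\xi$. The term $\langle U\rangle$ has mean zero.

(i) By \eqref{eq:first}, $\Ep F(x+\xi/\sqrt n)\le F(x)+\lambda\Ep\|\xi\|^2/(2n)$. Using this $n$ times, with $t=0$, gives
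\[
\Ep[\max S^\xi]\le\Ep F(S^\xi)\le\lambda^{-1}\log(p+1)+\lambda\Ep\|\xi\|^2/2.
\]
Apply this bound to $(\xi,-\xi)\in\R^{2p}$ and minimize over $\lambda$.

(ii) For a matrix $\Gamma$, put $Q(\Gamma)=\sum_j\pi_j(x)\Gamma_{jj}-\sum_{j,k}\pi_j(x)\pi_k(x)\Gamma_{jk}$. By \eqref{eq:second},
\[
\Big|\Ep F(x+\xi/\sqrt n)-F(x)-\frac\lambda{2n}Q(\Ep[\xi\xi^T])\Big|
\le\frac{10\lambda^2m_3}{n^{3/2}}+\frac{\lambda^3m_4}{n^2},
\]
and the same holds for $\eta$. Since $Q$ is linear and $|Q(\Gamma)|\le2\|\Gamma\|$, we obtain, for every $x$,
\[
\big|\Ep F(x+\xi/\sqrt n)-\Ep F(x+\eta/\sqrt n)\big|
\le\frac1n\Big(\lambda\Delta+\frac{20\lambda^2m_3}{\sqrt n}+\frac{2\lambda^3m_4}n\Big).
\]
Take the $\xi_i$ independent of the $\eta_i$, and replace $\xi_i$ by $\eta_i$ one index at a time, conditioning on the other $n-1$ summands. Adding the $n$ errors and using \eqref{eq:soft} proves the claim.
\end{proof}

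\begin{lemma}[From expectations to probabilities]\label{lem:diff}
Let $V,V'$ be integrable random variables, where $V'$ has an $a$-Lipschitz distribution function $\Psi$. If $D>0$ and $|\Ep[t\vee V]-\Ep[t\vee V']|\le D$ for all $t$, then $|\Pr(V\le t)-\Psi(t)|\le2\sqrt{aD}$ for all $t$.
\end{lemma}

\begin{proof}
For $h>0$ we have $\Ep[(t+h)\vee V]-\Ep[t\vee V]=\int_t^{t+h}\Pr(V\le v)\,dv$, and likewise for $V'$. Therefore
\[
h\Pr(V\le t)\le\int_t^{t+h}\Psi(v)\,dv+2D\le h\Psi(t)+ah^2/2+2D.
\]
Take $h=2\sqrt{D/a}$. Integrating over $[t-h,t]$ instead gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Write $\delta=\delta_n$ and note that $\delta\ge1/n$. By taking $K\ge2$, we may assume that $\delta\le1/2$. Put
\[
\Delta=\delta^4/L^2\le1/16,\qquad b=B_n^2/\sqrt\delta=\delta^6\sqrt n/L^{7/2}\ge1.
\]
Let $\Sigma=\Ep[Z_1Z_1^T]$, and let $Y,\Psi,a$ be as in Lemma \ref{lem:density}. A centered Gaussian vector $G$ in $\R^p$ with variances at most $2$ satisfies $\Pr(\|G\|>v)\le\min\{1,2pe^{-v^2/4}\}$ by the union bound. Integrating gives
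\begin{equation}\label{eq:gauss}
\Ep\|G\|^4\le CL^2,\qquad\text{and in particular}\qquad a\le C\sqrt L.
\end{equation}

\medskip
\textbf{Step 1} (Sample moments). Let $\bar Z=\En[Z_i]$, and let $A$ be the event that
\[
\|\bar Z\|\vee\|\En[Z_iZ_i^T]-\Sigma\|\le\Delta/2\qquad\text{and}\qquad\En\|Z_i\|^4\le b^2.
\]
The centered vector $(Z_1,Z_1Z_1^T-\Sigma)\in\R^{p+p^2}$ has norm at most $1+\|Z_1\|^2$. By Lemma \ref{lem:compare}(i) and Markov's inequality,
\[
\Pr(A^c)\le\frac{CB_n^2\sqrt{L/n}}\Delta+\frac{B_n^4}{b^2}=\frac{C\delta^{5/2}}L+\delta\le C\delta.
\]
Put $\hat\Sigma=\En[Z_iZ_i^T]-\bar Z\bar Z^T$ and $s_j=\hat\sigma_j/\sigma_j=\hat\Sigma_{jj}^{1/2}$. On $A$ we have $\|\hat\Sigma-\Sigma\|\le\Delta$, and hence $|s_j-1|\le\Delta$ for all $j$.

\medskip
\textbf{Step 2} (One comparison for three statistics). Let $\bar T=\max_j\sqrt n(\hat\mu_j-\mu_j)/\hat\sigma_j$. Each of $\bar T$, $W^{MB}$, and $W^{EB}$ can be represented as $\max_jS_j^\xi/s_j$:
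\begin{itemize}
\item for $\bar T$, take $\xi_i=Z_i$;
\item for $W^{MB}$, condition on the data and take $\xi\sim N(0,\hat\Sigma)$;
\item for $W^{EB}$, condition on the data and take $\xi=Z_I-\bar Z$, with $I$ uniform on $\{1,\dots,n\}$.
\end{itemize}
In the last two cases, assume that the data lie in $A$. Then in all three cases $\xi$ is centered, and its covariance matrix is within $\Delta$ of $\Sigma$. In the first and third cases $\Ep\|\xi\|^4\le16b^2$, so that $\Ep|\xi_j|^3\le(\Ep\xi_j^2\,\Ep\xi_j^4)^{1/2}\le Cb$. The Gaussian vectors have bounded coordinate third moments and satisfy \eqref{eq:gauss}.

Thus Lemma \ref{lem:compare}(ii) applies with $\eta=Y$, $m_3=Cb$, and $m_4=Cb^2L^2$. The sum $S^\eta$ has the law of $Y$. Choosing $\lambda=L^{3/2}/\delta^2$, we get for all $t$
\[
\big|\Ep[t\vee\max S^\xi]-\Ep[t\vee\max Y]\big|
\le C\Big(\frac L\lambda+\lambda\Delta+\frac{\lambda^2b}{\sqrt n}+\frac{\lambda^3b^2L^2}n\Big)
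=C\,\frac{3\delta^2+\delta^6}{\sqrt L}.
\]
Since $a\le C\sqrt L$, Lemma \ref{lem:diff} gives
\begin{equation}\label{eq:clt}
\sup_t|\Pr(\max S^\xi\le t)-\Psi(t)|\le C\delta,
\end{equation}
with $\Pr^*$ in place of $\Pr$ in the two bootstrap cases.

\medskip
\textbf{Step 3} (Studentization). Put $t_0=\sqrt{2L}$. On $A$, for $|t|\le t_0$ and $x\in\R^p$,
\[
\max x\le t-\Delta t_0\ \Longrightarrow\ \max_jx_j/s_j\le t\ \Longrightarrow\ \max x\le t+\Delta t_0.
\]
A shift by $\Delta t_0$ changes $\Psi$ by at most $a\Delta t_0\le C\delta$. By \eqref{eq:clt} and Step 1, there is therefore a nonrandom $\rho$ with $\delta\le\rho\le C\delta$ such that $\Pr(A^c)\le\rho$ and, for $|t|\le t_0$,
\begin{equation}\label{eq:student}
|\Pr(\bar T\le t)-\Psi(t)|\le\rho,\qquad|\Pr^*(W^B\le t)-\Psi(t)|\le\rho\ \text{ on }A.
\end{equation}
Both $\Psi(-t_0)$ and $1-\Psi(t_0)$ are at most $pe^{-L}=1/n\le\delta$. By monotonicity, \eqref{eq:student} holds for all $t$ once we increase $\rho$ by $\delta$.

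\medskip
\textbf{Step 4} (Conclusion). By \eqref{eq:student} and the continuity of $\Psi$, on $A$ the quantile $c^B(\alpha)$ lies in the nonrandom interval
\begin{equation}\label{eq:interval}
\{t:|\Psi(t)-(1-\alpha)|\le\rho\}.
\end{equation}
Let $q_-\le q_+$ be its endpoints, which may be infinite. By \eqref{eq:student}, $|\Pr(\bar T>q_\pm)-\alpha|\le2\rho$. Hence
\[
\alpha-3\rho\le\Pr(\bar T>q_+)-\rho\le\Pr(\bar T>c^B(\alpha))\le\Pr(\bar T>q_-)+\rho\le\alpha+3\rho.
\]
Finally, on $A$ we have $T\le\bar T$ under $H_0$, with equality when all $\mu_j$ vanish. Both assertions follow. \qed

\subsection{Proof of Theorem \ref{thm:two}}
We keep the notation of the preceding proof and put $\gamma=\alpha-2\beta$. We may assume that $\delta$ is below a small universal constant, and in particular that $\rho\le1/8$.

Let $q$ be the smallest solution of $\Psi(q)=1-\beta-\rho$. Since $\Phi(q)\ge\Psi(q)\ge5/8$ and $\Psi(t_0)\ge1-\rho$, we have $1/4\le q\le t_0$. Also, $\hat c\ge q$ on $A$. For the two-step method this follows from \eqref{eq:interval} at level $\beta$. For the hybrid method, the union bound gives $\Psi(\hat c)\ge1-\beta$.

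\medskip
\textbf{Step 1} (A lower bound on critical values). An EB critical value can be negative, but we claim that on $A$,
\begin{equation}\label{eq:negative}
c_J^B(\gamma)\ge-\Delta\quad\text{for every }J\subset\{1,\dots,p\}.
\end{equation}
This is clear for empty $J$. Otherwise pick $j\in J$, and let $\xi$ be the bootstrap summand from Step 2 above, so that $\xi_j$ has variance $s_j^2$. The univariate Berry--Esseen theorem \cite[Section XVI.5]{F71} says that the distribution function of $S_j^\xi/s_j$ is within $3\Ep|\xi_j|^3/(s_j^3\sqrt n)$ of $\Phi$. This error is at most $Cb/\sqrt n\le C\delta^2\Delta$. For small $\delta$, it follows that
\[
\Pr^*(S_j^\xi/s_j\le-\Delta)\le1/2-\Delta/3+C\delta^2\Delta\le1/2<1-\gamma,
\]
which implies \eqref{eq:negative}.

\medskip
\textbf{Step 2} (Upper bound). Write $S=\sqrt n\bar Z$ and $\theta_j=\sqrt n\mu_j/\sigma_j$, so that $T_j=(S_j+\theta_j)/s_j$. Define the nonrandom set $J=\{j:\theta_j>-q\}$ and the event
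\[
A'=A\cap\{\|S\|\le q-2\Delta t_0\}.
\]
The bound \eqref{eq:clt} holds for $\xi=-Z_1$ as well as for $\xi=Z_1$. Together with the Lipschitz property of $\Psi$, it gives $\Pr(A')\ge1-2\beta-C\delta$. On $A'$,
\begin{align*}
j\notin J&\ \Longrightarrow\ S_j+\theta_j\le-2\Delta t_0\ \Longrightarrow\ T_j\le-\Delta,\\
j\in J&\ \Longrightarrow\ S_j+\theta_j>-2q+2\Delta t_0\ge-2qs_j\ \Longrightarrow\ j\in\hat J.
\end{align*}
Suppose that $A'$ occurs and the test rejects. By \eqref{eq:negative} and the first line, $J$ is nonempty and $\max_{j\in J}T_j>c^B_{\hat J}(\gamma)$. By the second line, $c^B_{\hat J}(\gamma)\ge c_J^B(\gamma)$. Thus the one-step test of level $\gamma$ based on the coordinates in $J$ rejects.

We apply Theorem \ref{thm:one} to these coordinates, repeating some of them so that there are $p$ in all; this does not increase $B_n$. That test rejects with probability at most $\gamma+K\delta$. The total rejection probability is therefore at most $\gamma+2\beta+C\delta=\alpha+C\delta$.

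\medskip
\textbf{Step 3} (Lower bound). Suppose that $A$ occurs and $T>c^B(\gamma)$. By \eqref{eq:negative}, $T>-\Delta>-2q\ge-2\hat c$, so $\hat J$ is nonempty. Then $c^B_{\hat J}(\gamma)\le c^B(\gamma)<T$, and the test rejects. When all $\mu_j$ vanish, Theorem \ref{thm:one} shows that this happens with probability at least $\gamma-K\delta-\rho\ge\alpha-2\beta-C\delta$. \qed

\end{document}
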